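\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}

\title{Ziegler closures of Auslander--Reiten components of tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a tame algebra over an algebraically closed field whose quiver has no loops or, more generally, which has a grading in which no loop has degree zero. We show that the Ziegler closure of every Auslander--Reiten component of $A$ has m-dimension at most $3$, and that every regular component is a stable tube or of type $\Z A_\infty^\infty$ or $\Z D_\infty$. This answers a question of Gregory for these algebras, which include all tame algebras of finite global dimension. The main new ingredient holds over every tame algebra: the Auslander--Reiten translation changes the multiplicity of a simple module without self-extensions in the top of an indecomposable module by at most $4$.
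\end{abstract}

\maketitle

The Ziegler closure of an Auslander--Reiten component records which infinite-dimensional modules are approximated by the modules of that component. Krause \cite{Kr} described it for stable tubes, Gregory \cite{Gr} for ray and coray tubes, and Bushell \cite{Bu} for some further non-stable tubes. Gregory asked whether the m-dimension of the closure of a component is always finite \cite[Question 3]{Gr}.

These calculations, like the one for domestic string algebras in \cite{LPP}, start from an explicit description of the component. For a general tame algebra not even the possible shapes are known. Almost all indecomposables of each dimension lie in homogeneous tubes \cite{CB1}, and this property characterises tameness (see \cite{CCWX}), but it gives no information about the other components. In particular it does not exclude $\Z A_\infty$, the shape of the regular components of wild hereditary algebras.

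We treat both problems for algebras $A=kQ/I$, with $k$ algebraically closed and $I$ admissible, which satisfy the following condition.
\begin{itemize}
\item[$(*)$] The arrows of $Q$ can be given integer degrees such that $I$ is homogeneous and no loop has degree $0$.
\end{itemize}
This holds if $Q$ has no loops, so by \cite{Ig} it holds if $A$ has finite global dimension. It also holds whenever $I$ is homogeneous for path length.

\begin{main}\label{A}
Let $A$ be a tame algebra satisfying $(*)$. The Ziegler closure of every Auslander--Reiten component of $A$ has m-dimension at most $3$. It has m-dimension at most $2$ if the component has only finitely many non-periodic $\tau$-orbits.
\end{main}

\begin{main}\label{B}
Let $A$ be a tame algebra satisfying $(*)$. Every regular Auslander--Reiten component of $A$ is a stable tube or of type $\Z A_\infty^\infty$ or $\Z D_\infty$.
\end{main}

The shapes in Theorem \ref{B} are the ones familiar from string algebras \cite{BR} and tame blocks \cite{Er}. Here they are obtained without any classification of modules. Without tameness Gregory's question has a negative answer, see Example \ref{wild}. Both theorems rest on the next one, which does not need $(*)$.

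\begin{main}\label{C}
Let $A$ be tame and let $S$ be a simple module with $\Ext^1(S,S)=0$. For every indecomposable module $M$,
\[|\dim\Hom(\tau^{-1}M,S)-\dim\Hom(M,S)|\leq 4.\]
\end{main}

In section \ref{tops} we prove Theorem \ref{C}. We pass to a subspace problem in the manner of Nazarova and Roiter (see \cite{Ri}), and count pairs consisting of a representation and a nilpotent endomorphism, as Kac did for quivers \cite{Kac}. We apply the count to $M^b$ for large $b$. The regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS} then turns a quadratic inequality into an absolute bound. A finite covering extends the bound to all simple modules when $(*)$ holds. This is the only use of $(*)$, and we have not been able to remove it.

In sections \ref{squares} and \ref{arms} we show that the dimensions of pp-definable subgroups change periodically along the infinite arms of a component. In section \ref{orbits} we extend this to all $\tau$-orbits and prove Theorem \ref{B}. Here we use the additive functions of Happel, Preiser and Ringel \cite{HPR}, on an orbit graph of the kind studied by Zhang \cite{Zh} and Liu \cite{Liu}. In the final section we deduce Theorem \ref{A} from a Hilbert polynomial argument and list some open questions.

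\section{Preliminaries}

Modules are finite-dimensional right modules, except for points of the Ziegler spectrum. We write $|M|$ for the dimension of $M$, $t(M)$ and $s(M)$ for the lengths of its top and socle, and $[X,Y]$ for $\dim\Hom(X,Y)$. We refer to \cite{ARS} for Auslander--Reiten theory and to \cite{PSL} for pp-formulas and the Ziegler spectrum.

Let $\mC$ be a set of indecomposable modules. Two pp-$1$-formulas agree on all members of $\mC$ if and only if they agree on the Ziegler closure of $\mC$. Identifying such formulas gives a modular lattice. The closure has \textbf{m-dimension} at most $d$ if this lattice becomes trivial after $d+1$ applications of the operation which collapses all intervals of finite length.

Let $\mD$ be the group of functions on modules generated by the functions $[X,-]$. Each $f\in\mD$ is additive on all but finitely many almost split sequences. If the pp-type of $c\in C$ is generated by $\varphi$, then $\dim\varphi(M)=[C,M]-[C/cA,M]$. So $M\mapsto\dim\varphi(M)/\psi(M)$ belongs to $\mD$ for every pp-pair $\varphi/\psi$.

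Let $0\to Z\to I^0\to I^1$ be a minimal injective copresentation and put $\nu^{-1}=\Hom(DA,-)$. Then $\tau^{-1}Z$ is the cokernel of $\nu^{-1}I^0\to\nu^{-1}I^1$. Since $\Hom(\nu^{-1}I,X)\cong D\Hom(X,I)$ for $I$ injective, we have
\begin{equation}\label{AR}
[\tau^{-1}Z,X]-[X,Z]=[X,I^1]-[X,I^0].
\end{equation}
It follows that $\mD$ is also generated by the functions $[-,Z]$. Thus $\mD$ contains $t$, $s$ and $|\cdot|$, and it is preserved by $k$-duality.

For an exact sequence $\eta:0\to L\to E\to N\to0$ put
\[\eta^*(X)=[X,L]-[X,E]+[X,N],\qquad \eta_*(X)=[L,X]-[E,X]+[N,X].\]
These numbers are non-negative. The first is non-zero exactly when some map $X\to N$ does not lift to $E$, and the second exactly when some map $L\to X$ does not extend to $E$.

\begin{lemma}[{\cite[V.5]{ARS}}]\label{waist}
If $g:N\to U$ is the cokernel of an irreducible monomorphism, then $U$ is indecomposable, and for every $\pi:X\to U$ either $\pi$ factors through $g$ or $g$ factors through $\pi$. The dual statement holds for kernels of irreducible epimorphisms.
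\end{lemma}

We need the following theorem of Crawley-Boevey \cite[Sections 4 and 5]{CB2}.

\begin{theorem}\label{CB}
Let $A$ be tame and $d\geq1$. There are finitely many $R$-$A$-bimodules $L$, each free of finite rank over some $R=k[x,h(x)^{-1}]$, with the following properties.
\begin{enumerate}
\item The functor $-\otimes_RL$ sends almost split sequences of finite-dimensional $R$-modules to almost split sequences.
\item All but finitely many indecomposable $A$-modules of dimension at most $d$ have the form $R/(x-\lambda)^e\otimes_RL$.
\end{enumerate}
In particular, only finitely many indecomposables of dimension at most $d$ are not fixed by $\tau$.
\end{theorem}

\section{Tops and socles of translates}\label{tops}

Throughout this section $A$ is tame. Fix a grading of $A$ by degrees of arrows, possibly the trivial one, and an integer $n\geq1$ which is invertible in $k$. The $\Z/n$-graded $A$-modules are the modules over an algebra $\widetilde A$. Its quiver has vertices $(v,i)$ with $i\in\Z/n$, and an arrow $(v,i)\to(w,i+\deg\alpha)$ for each arrow $\alpha:v\to w$. For $n=1$ we have $\widetilde A=A$.

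Let $F$ be the functor which forgets the grading, and let $F'M=M\otimes k[\Z/n]$. The functor $F$ preserves tops, socles and minimal injective copresentations, so it commutes with $\tau^{-1}$. The module $F'FN$ is the sum of the $n$ shifts of $N$. The module $FF'M$ is the sum of the twists of $M$ by the automorphisms $\alpha\mapsto\zeta^{\deg\alpha}\alpha$ with $\zeta^n=1$. See \cite{RR} for these facts. In particular $F$ is finite-to-one on isomorphism classes.

\begin{lemma}\label{param}
Let $(N_z)_{z\in Z}$ be an algebraic family of $d$-dimensional $\widetilde A$-modules. If each isomorphism class occupies a subset of $Z$ of dimension at most $o$, then $\dim Z\leq o+d$.
\end{lemma}
\begin{proof}
A $d$-dimensional $A$-module has at most $d$ indecomposable summands. So by tameness there is a family $(X_y)_{y\in T}$ of $A$-modules, with $\dim T\leq d$, which meets every isomorphism class of dimension $d$. The constructible set $\{(z,y):FN_z\cong X_y\}$ projects onto $Z$, and its fibres over $T$ have dimension at most $o$.
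\end{proof}

The next lemma is a form of the regularity lemma of \cite{IQS}.

\begin{lemma}\label{regular}
Let $r_1,\ldots,r_m$ be endomorphisms of a finite-dimensional vector space $V$. For general $X_1,\ldots,X_m\in M_b(k)$, the rank of each power of $u=\sum r_j\otimes X_j$ on $V\otimes k^b$ is divisible by $b$.
\end{lemma}
\begin{proof}
Let the entries of the $X_j$ be independent indeterminates $\xi$. By a theorem of Amitsur \cite{Am}, the $X_j$ lie in a division subring of $M_b(k(\xi))$. A power of $u$ is a matrix over this division ring, so it is equivalent to a diagonal matrix whose diagonal entries are $b\times b$ identity or zero blocks.
\end{proof}

Call $\lambda=(\lambda_l)_{l\geq1}$ the \textbf{type} of a nilpotent operator $u$ on $V$ if $\lambda_l=\dim\ker u^l-\dim\ker u^{l-1}$. Between $k[u]$-modules of types $\mu$ and $\lambda$ the space of homomorphisms has dimension $\sum\mu_l\lambda_l$, and there is a monomorphism if $\mu_l\leq\lambda_l$ for all $l$. In that case the variety of $u$-stable subspaces of $V$ of type $\mu$ therefore has dimension
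\begin{equation}\label{hall}
\sum_l\mu_l(\lambda_l-\mu_l)=\frac14\sum_l\lambda_l^2-\frac14\sum_l(\lambda_l-2\mu_l)^2.
\end{equation}

\begin{theorem}\label{four}
Let $S$ be a simple $\widetilde A$-module with $\Ext^1(S,S)=0$. For every indecomposable $\widetilde A$-module $M$ we have $|[\tau^{-1}M,S]-[M,S]|\leq4$.
\end{theorem}
\begin{proof}
We have $[\tau^{-1}M,S]=\dim\Ext^1(S,M)$, so we may assume $M\not\cong S$. Let $M'$ be the intersection of the kernels of all maps $M\to S$. This gives an exact sequence
\[0\to M'\to M\to S\otimes U\to0\]
with $\dim U=[M,S]$. Since $\Ext^1(S,S)=0$ we have $\Hom(M',S)=0$. Put $V=\Ext^1(S,M')$. As $S$ is not a summand of $M$, the connecting map $U\to V$ is injective, and its cokernel is $\Ext^1(S,M)$. We regard $U$ as a subspace of $V$. We must show that $|\dim V-2\dim U|\leq4$.

The algebra $E=\{e\in\End(M'):eU\subseteq U\}$ is the image of $\End(M)$ under restriction. So $E=k\oplus J$ with $J$ a nilpotent ideal. Fix an even integer $b$. Put $\Lambda=\End(M'^b)$ and let $G$ be its group of units. Both act on $V^b=\Ext^1(S,M'^b)$. For $w=\frac b2\dim V$ we estimate the dimension of
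\[\mathcal Z=\{(W,u)\in\Gr(w,V^b)\times\Lambda: uW\subseteq W\}\]
in two ways.

Each $W\in\Gr(w,V^b)$ defines an extension $M(W)$ of $S\otimes W$ by $M'^b$, and locally these form an algebraic family. The submodule $M'^b$ is the intersection of the kernels of all maps $M(W)\to S$. Hence $M(W)\cong M(W')$ only if $W$ and $W'$ lie in the same $G$-orbit. Consider the locally closed set of those $W$ for which $\{u\in\Lambda:uW\subseteq W\}$ has a given dimension $c$. The orbits in this set have dimension $\dim G-c$. By Lemma \ref{param} the set has dimension at most $\dim G-c+b|M'|+w$. Therefore
\begin{equation}\label{upper}
\dim\mathcal Z\leq\dim G+b(|M'|+\dim V).
\end{equation}

Now let $J^\circ$ be the dense open subset of $M_b(J)$ on which all powers of an element have maximal rank both on $V^b$ and on $U^b$. Its elements are nilpotent, of some type $\lambda$ on $V^b$ and some type $\mu$ on $U^b$. By Lemma \ref{regular}, all $\lambda_l$ and $\mu_l$ are divisible by $b$. The stabiliser of $U^b$ in $G$ is the group of units of $M_b(E)$, and it preserves $J^\circ$. So the set
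\[\{(gU^b,gug^{-1}):g\in G,\ u\in J^\circ\}\]
has dimension $\dim G-\dim M_b(E)+\dim M_b(J)=\dim G-b^2$. Let $\mathcal U$ be its image in $\Lambda$. The fibre over $u\in\mathcal U$ consists of $u$-stable subspaces of type $\mu$. By \eqref{hall},
\[\dim\mathcal U\geq\dim G-b^2-\frac14\sum_l\lambda_l^2+\frac14\sum_l(\lambda_l-2\mu_l)^2.\]
For each $u\in\mathcal U$, the $u$-stable subspaces of type $(\lambda_l/2)_l$ have dimension $w$ and form a variety of dimension $\frac14\sum\lambda_l^2$. Hence
\begin{equation}\label{lower}
\dim\mathcal Z\geq\dim G-b^2+\frac14\sum_l(\lambda_l-2\mu_l)^2.
\end{equation}

Write $\lambda_l-2\mu_l=b\delta_l$ with $\delta_l\in\Z$. Then $\sum\delta_l=\dim V-2\dim U$. By \eqref{upper} and \eqref{lower},
\[\sum_l\delta_l^2\leq4+\frac{4(|M'|+\dim V)}{b}.\]
For large $b$ the right hand side is less than $5$. Since the $\delta_l$ are integers, we get $|\sum\delta_l|\leq\sum\delta_l^2\leq4$.
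\end{proof}

The case $n=1$ is Theorem \ref{C}.

\begin{cor}\label{bounded}
If $A$ is tame and satisfies $(*)$, then there is a constant $C$ such that
\[|t(\tau^{-1}M)-t(M)|\leq C\quad\text{and}\quad|s(\tau^{-1}M)-s(M)|\leq C\]
for all non-injective indecomposable $A$-modules $M$.
\end{cor}
\begin{proof}
Choose $n$ invertible in $k$ and dividing the degree of no loop. Then the quiver of $\widetilde A$ has no loops, so Theorem \ref{four} applies to every simple $\widetilde A$-module. Let $N$ be an indecomposable summand of $F'M$. Then $FN$ is a sum of $r\geq1$ twists of $M$, so
\[r\,(t(\tau^{-1}M)-t(M))=t(\tau^{-1}N)-t(N).\]
The right hand side has absolute value at most $4n|Q_0|$. The statement about socles follows by applying this to $A^{\mathrm{op}}$.
\end{proof}

\section{Squares of irreducible maps}\label{squares}

The first three lemmas of this section hold for any $A$.

\begin{definition}
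A \textbf{square} is an exact sequence
\[\eta:\quad0\to M\xrightarrow{\binom bh}N\oplus M'\xrightarrow{(h'\ -c)}N'\to0\]
in which $M,N,M',N'$ are indecomposable and $b:M\to N$ and $c:M'\to N'$ are irreducible.
\end{definition}

In a square, $h$ and $h'$ induce isomorphisms $\ker b\cong\ker c$ and $\operatorname{coker}b\cong\operatorname{coker}c$. In particular $|N|-|M|=|N'|-|M'|$.

\begin{lemma}\label{transport}
Let $\eta$ be a square in which none of the four modules is injective. Suppose that $\eta^*(X)=0$ whenever $|X|\leq|A|$. Then there is a square
\[\theta:\quad0\to\tau^{-1}M\to\tau^{-1}N\oplus\tau^{-1}M'\to\tau^{-1}N'\to0\]
with $\theta_*=\eta^*$.
\end{lemma}
\begin{proof}
Let $S$ be simple with projective cover $P$. Both $\Hom(S,-)$ and $\Hom(\rad P,-)$ are exact on $\eta$. As $\Ext^1(S,-)$ is a quotient of $\Hom(\rad P,-)$, it is exact on $\eta$ too. So when the horseshoe lemma is applied to minimal injective copresentations of $M$ and $N'$, the resulting copresentation of $N\oplus M'$ is minimal.

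Apply $\nu^{-1}$ to these copresentations and use the snake lemma. Since $\Hom(DA,-)$ is exact on $\eta$, the connecting map is zero, and the cokernels form a short exact sequence $\theta$. Its maps represent the images of the maps of $\eta$ under the equivalence $\tau^{-1}$ between the stable categories. This equivalence preserves irreducible maps, so $\theta$ is a square. Finally, the right hand side of \eqref{AR} is additive on $\eta$, which gives $\theta_*=\eta^*$.
\end{proof}

\begin{lemma}\label{descent}
Let $\eta$ be a square and let $X\not\cong N'$ be indecomposable with $\eta^*(X)\neq0$. Then there is an indecomposable $Y$ with $\eta_*(Y)\neq0$ and $|Y|\leq|X|-(|N|-|M|)$.
\end{lemma}
\begin{proof}
Let $a:X\to N'$ be a map which does not factor through $(h'\ {-c})$. It is enough to find a module $X_0$ of dimension $|X|-(|N|-|M|)$ and a map $y_0:M\to X_0$ which does not factor through $\binom bh$.

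Suppose first that $b$ is a monomorphism. Let $g:N\to U$ and $g':N'\to U$ be cokernels of $b$ and $c$ with $g'h'=g$, and let $\xi$ and $\xi'=h_*\xi$ be the corresponding extension classes. The map $g'a$ does not factor through $g$. By Lemma \ref{waist}, $g=g'ay$ for some $y:N\to X$. So $g'a$ is onto, and its kernel $X_0$ has the required dimension. Let $y_0:M\to X_0$ and $a_0:X_0\to M'$ be the restrictions of $y$ and $a$. The class $\varepsilon$ of $0\to X_0\to X\to U\to0$ satisfies $\varepsilon=(y_0)_*\xi$ and $(a_0)_*\varepsilon=\xi'$.

If $y_0=\alpha b+\beta h$, then $\varepsilon=\beta_*\xi'$, so $\beta$ extends to a map $\widehat\beta:N'\to X$ over $U$. Moreover $(a_0\beta)_*\xi'=\xi'\neq0$. Thus $a_0\beta$ is not nilpotent, so it is an automorphism of $M'$. Then $a\widehat\beta$ is an automorphism of $N'$, and $X\cong N'$, a contradiction.

Now suppose that $b$ is an epimorphism, with kernel $i:V\to M$. Then $hi$ is a kernel of $c$. Let $\xi'$ and $\xi=h'^*\xi'$ be the classes given by $c$ and $b$. Pull $c$ back along $a$ to obtain $0\to V\xrightarrow{j}X_0\to X\to0$ and $a_0:X_0\to M'$ with $a_0j=hi$. Again $X_0$ has the required dimension. If $i$ factored through $j$, we would get $z:X\to N$ with $a^*\xi'=z^*\xi=(h'z)^*\xi'$. Then $a-h'z$ would factor through $c$, contrary to the choice of $a$. So by Lemma \ref{waist}, $j=y_0i$ for some $y_0:M\to X_0$.

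If $y_0=\alpha b+\beta h$, then $\beta hi=j$, so $a_0\beta$ is the identity on the non-zero submodule $hi(V)$. Hence $a_0\beta$ is an automorphism of $M'$. It induces an automorphism of $N'$ which factors through $X$, and again $X\cong N'$.
\end{proof}

\begin{lemma}\label{start}
Among any $2^d+1$ irreducible monomorphisms between indecomposable modules, all with the same cokernel $U$, there are two which are the maps $b$ and $c$ of a square $\eta$ with $\eta^*(X)=0$ whenever $|X|\leq d$.
\end{lemma}
\begin{proof}
Let $g_r:N_r\to U$ be the cokernel maps and let $K_r\subseteq\Hom(-,U)$ be the image of $\Hom(-,g_r)$. By Lemma \ref{waist} we may number them so that $K_1\subseteq K_2\subseteq\cdots$. A factorisation of $g_r$ through $g_{r+1}$ gives a square $\eta_r$ with $\eta_r^*(X)=\dim K_{r+1}(X)/K_r(X)$.

Suppose that for each $r\leq2^d$ there are an indecomposable $X_r$ with $|X_r|\leq d$ and a map $\pi_r\in K_{r+1}(X_r)\setminus K_r(X_r)$. For $r<2^d$, the map $\pi_r$ factors through $g_{r+1}$, and $g_{r+1}$ factors through $\pi_{r+1}$ by Lemma \ref{waist}. So $\pi_r=\pi_{r+1}a_r$. The map $a_r$ is not an isomorphism, because $\pi_{r+1}\notin K_{r+1}$. As $\pi_1\neq0$, the composite of these $2^d-1$ maps is non-zero. This contradicts the Harada--Sai lemma.
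\end{proof}

A bound on the dimensions of the cokernels does not by itself make two of them isomorphic, since they may move in a one-parameter family. The next lemma deals with this.

\begin{lemma}\label{deform}
Let $A$ be tame. Suppose given infinitely many irreducible monomorphisms $M_n\to N_n$ between non-periodic indecomposable modules, whose cokernels have bounded dimension. Then for each $r$ there are $r$ indices $n$, and irreducible monomorphisms $M_n\to N_n$ for these indices, whose cokernels are isomorphic.
\end{lemma}
\begin{proof}
By Theorem \ref{CB} we may assume that every cokernel has the form $U_\lambda=R/(x-\lambda)^e\otimes_RL$, with $L$ and $e$ fixed. Let $b:M\to N$ be one of the maps, with cokernel $g:N\to U_\lambda$. It is enough to show that, for almost all $\mu$, the module $U_\mu$ is the cokernel of an irreducible map $M\to N$.

Put $X=M\oplus N$. The functor $\Hom_A(X,-\otimes_RL)$ is the kernel of a matrix over $R$. By the Smith normal form,
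\[[X,R/(x-\mu)^l\otimes_RL]=lq+\sum_i\min(l,a_i),\]
where $q$ is independent of $\mu$ and the $a_i$ are the orders at $\mu$ of the non-zero elementary divisors. By Theorem \ref{CB}(1), and since $X$ has no periodic summand, the left hand side is proportional to $l$. So all $a_i$ vanish, and $[X,U_\mu]$ does not depend on $\mu$.

Let $O$ be the local ring of $R$ at $\lambda$, and let $\widetilde U$ be the family $(U_\mu)_\mu$, regarded as an $O$-$A$-bimodule free over $O$. By the previous paragraph, $\widetilde H=\Hom_A(X,\widetilde U)$ is free over $O$ and its reduction modulo the maximal ideal is $H=\Hom(X,U_\lambda)$. Both are modules over $\Gamma=\End(X)$. By Lemma \ref{waist}, the submodule $K=g\Hom(X,N)$ is comparable with every $\Gamma$-submodule of $H$.

Since $\Gamma/\rad\Gamma=k\times k$, the module $\widetilde H\otimes_Ok(x)$ has $\Gamma\otimes k(x)$-submodules of every dimension up to its own. Intersect one of dimension $\dim K$ with $\widetilde H$. This gives a $\Gamma$-stable $O$-direct summand $\widetilde K$ of $\widetilde H$. Its reduction is a submodule of $H$ of dimension $\dim K$, so it equals $K$.

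Write $\widetilde K=\widetilde K(M)\oplus\widetilde K(N)$ and lift $g$ to $\widetilde g\in\widetilde K(N)$. Composition with $\widetilde g$ is a map $\Hom(M,N)\otimes O\to\widetilde K(M)$ of free $O$-modules. Its reduction is onto, so it is a split epimorphism. Hence $b$ lifts to $\widetilde b\in\Hom(M,N)\otimes O$ with $\widetilde g\,\widetilde b=0$. For almost all $\mu$, the specialisation of $\widetilde b$ is injective and lies outside $\rad^2(M,N)$, and that of $\widetilde g$ is onto. By dimension they form a short exact sequence.
\end{proof}

\section{Arms}\label{arms}

From now on $A$ is tame and satisfies $(*)$.

\begin{definition}
An \textbf{arm} is a family of pairwise non-isomorphic indecomposable modules $Z(i,j)$, indexed by integers $i\leq j$, such that $\tau Z(i+1,j+1)=Z(i,j)$ and, for $i<j$, there are almost split sequences
\[0\to Z(i,j)\to Z(i,j+1)\oplus Z(i+1,j)\to Z(i+1,j+1)\to0.\]
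For $f\in\mD$ we put
\[v_f(j)=f(Z(j,j+1))-f(Z(j,j)),\qquad u_f(i)=f(Z(i+1,i+1))-f(Z(i,i+1)).\]
\end{definition}

For large $j$, the function $f$ is additive on the displayed sequences for all $i<j$. So $f(Z(i,j+1))-f(Z(i,j))=v_f(j)$ for all $i\leq j$. When $f$ is the dimension this holds for every $j$.

\begin{proposition}\label{periodic}
For each arm there is $p\geq1$ such that, for every $f\in\mD$, the sequence $v_f(j)$ is eventually $p$-periodic as $j\to+\infty$.
\end{proposition}
\begin{proof}
Put $M_j=Z(j,j)$, $N_j=Z(j,j+1)$ and $\lambda_j=|N_j|-|M_j|$. There is an irreducible map $M_j\to N_j$.

We first show that $\lambda_j$ is bounded for $j\geq0$. For $f\in\mD$ and large $j$ we have
\[f(\tau^{-1}Z(0,j))-f(Z(0,j))=\big(f(Z(1,j+1))-f(Z(0,j+1))\big)+v_f(j),\]
and the bracket is independent of $j$. By Corollary \ref{bounded}, $v_t(j)$ and $v_s(j)$ are bounded for $j\geq0$. Suppose $M_j\to N_j$ is a monomorphism with non-simple cokernel $U$. By Lemma \ref{waist} every map from a simple module to $U$ lifts to $N_j$, so $s(U)=v_s(j)$. Dually, if it is an epimorphism with non-simple kernel $V$, then $t(V)=-v_t(j)$. So there is $B$ with $|\lambda_j|\leq B$ for all $j\geq0$. From the long exact sequence for $\Hom(X,-)$ it follows that $v_{[X,-]}(j)$ is bounded for each $X$.

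By Theorem \ref{CB} an arm contains only finitely many modules of each dimension. So $|Z(0,j)|=|Z(0,0)|+\lambda_0+\cdots+\lambda_{j-1}$ tends to infinity. Hence there are infinitely many $n\geq0$ such that
\begin{equation}\label{ladder}
\lambda_n+\cdots+\lambda_{n+l}>0\ \text{ for all }l\geq0,\qquad|Z(i,j)|>|A|\ \text{ for all }j\geq i\geq n.
\end{equation}
For such $n$ the irreducible maps $M_n\to N_n$ are monomorphisms. By Lemmas \ref{deform} and \ref{start} there are $n\neq m$, both satisfying \eqref{ladder}, and a square
\[\eta_0:\quad0\to M_n\to N_n\oplus M_m\to N_m\to0\]
with $\eta_0^*(X)=0$ whenever $|X|\leq|A|+B$.

We claim that there are squares
\[\eta_l:\quad0\to M_{n+l}\to N_{n+l}\oplus M_{m+l}\to N_{m+l}\to0\]
for all $l\geq0$, with $(\eta_l)_*=\eta_{l-1}^*$ for $l\geq1$. Suppose that $\eta_0,\ldots,\eta_l$ have been constructed. By Lemma \ref{transport} it is enough to show that $\eta_l^*(X)=0$ whenever $|X|\leq|A|$.

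If this fails, then for $r=l$ there is an indecomposable $X_r$ with
\begin{equation}\label{down}
\eta_r^*(X_r)\neq0,\qquad|X_r|+\lambda_{m+r+1}+\cdots+\lambda_{m+l}\leq|A|.
\end{equation}
Suppose that $X_r$ satisfies \eqref{down} and $r\geq1$. We have $X_r\not\cong N_{m+r}$, because
\[|N_{m+r}|+\lambda_{m+r+1}+\cdots+\lambda_{m+l}=|Z(m+r,m+l+1)|>|A|.\]
So Lemma \ref{descent} gives an indecomposable $X_{r-1}$ with $(\eta_r)_*(X_{r-1})\neq0$ and $|X_{r-1}|\leq|X_r|-\lambda_{m+r}$. It satisfies \eqref{down} with $r-1$ in place of $r$. Eventually we reach $X_0$ with $\eta_0^*(X_0)\neq0$. By \eqref{ladder}, $|X_0|<|A|+\lambda_m\leq|A|+B$. This contradicts the choice of $\eta_0$ and proves the claim.

For $f=[X,-]$ we now have
\[v_f(m+l)-v_f(n+l)=\eta_l^*(X)\geq0\]
for all $l\geq0$. So $v_f$ is eventually monotone on each residue class modulo $p=|m-n|$. It is bounded and integer valued, so it is eventually $p$-periodic. These functions generate $\mD$.
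\end{proof}

\section{Orbits and the shapes of components}\label{orbits}

Let $\mC$ be an Auslander--Reiten component. Call a $\tau$-orbit in $\mC$ \textbf{special} if it contains a projective module, an injective module, or a neighbour of one of these. There are finitely many special orbits. Call an orbit $x$ \textbf{right infinite} if it contains pairwise non-isomorphic non-zero modules $x_n=\tau^{-n}x_0$ for all $n\geq0$. In that case $|x_n|\to\infty$ by Theorem \ref{CB}, and $|x_n|=O(n)$ by Corollary \ref{bounded}.

Let $x$ be right infinite. For large $n$, the middle term of the almost split sequence starting at $x_n$ has no projective or injective summand, so $\tau^{-1}$ takes it to the next such middle term. Hence, for large $n$, these sequences have the form
\begin{equation}\label{mesh}
0\to x_n\to\bigoplus_e y^e_{n+\sigma(e)}\to x_{n+1}\to0,
\end{equation}
where $e$ runs through a finite set and the orbits $y^e$ and the integers $\sigma(e)$ do not depend on $n$. The $y^e$ are right infinite, since the Auslander--Reiten quiver is locally finite. If $x$ is not special then \eqref{mesh} holds for all $n\in\Z$.

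The summands $y_{n+\sigma}$ for $x$ correspond bijectively to the summands $x_{n+1-\sigma}$ for $y$, and $\sigma\neq1-\sigma$. So we obtain a locally finite graph, the \textbf{right orbit graph}. Its vertices are the right infinite orbits, and the neighbours of $x$, counted with multiplicity, are the $y^e$. Multiple edges and loops are allowed, and a loop counts twice. A connected component of this graph either contains a special orbit or consists of all orbits of $\mC$, so there are finitely many of them. We count cycles of any length $\geq1$ among the Euclidean graphs.

\begin{proposition}\label{graph}
Each connected component $\Delta$ of the right orbit graph is Euclidean or of type $A_\infty^\infty$ or $D_\infty$.
\end{proposition}
\begin{proof}
Put $L_x(N)=\sum_{n=0}^N|x_n|$. Then $L_x(N)/N\to\infty$, and \eqref{mesh} gives
\[2L_x(N)=\sum_eL_{y^e}(N)+O(N).\]
So for adjacent vertices the ratio $L_y(N)/L_x(N)$ stays bounded. Fix a vertex $z$. Along a diagonal subsequence, all the ratios $L_x(N)/L_z(N)$ converge to positive numbers $d_x$, and $2d_x=\sum_ed_{y^e}$. A connected graph with such a positive additive function is Euclidean or of type $A_\infty$, $A_\infty^\infty$ or $D_\infty$, see \cite{HPR}.

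Suppose that $\Delta=A_\infty$. After discarding an initial part of each orbit, we can label the modules as $W(i,j)$, $0\leq i\leq j$, in such a way that the almost split sequences are
\[0\to W(i,j)\to W(i,j+1)\oplus W(i+1,j)\to W(i+1,j+1)\to0,\]
with $W(i+1,i)=0$, and $t$ is additive on all of them. This is possible because only finitely many orbits are special or carry a sequence on which $t$ is not additive. Then $t(W(i,j))=\sum_{l=i}^jt(W(l,l))$, so
\[t(\tau^{-1}W(0,j))-t(W(0,j))=t(W(j+1,j+1))-t(W(0,0)).\]
The right hand side tends to infinity, which contradicts Corollary \ref{bounded}.
\end{proof}

If $\Delta$ is infinite, then all but finitely many of its vertices lie on one or two infinite paths of non-special vertices. The modules in such a path form an arm.

\begin{proposition}\label{orbit}
For each right infinite orbit $x$ there is $p\geq1$ such that, for every $f\in\mD$, the sequence $f(x_{n+1})-f(x_n)$ is eventually $p$-periodic.
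\end{proposition}
\begin{proof}
Let $\Delta$ be the component of the right orbit graph containing $x$. We go through the cases of Proposition \ref{graph}.

\emph{$\Delta$ is a Euclidean tree.} Index the orbits so that the modules $y_n$, for $y\in\Delta$, form a slice. For large $n$, the vector $(f(y_{n+1}))_y$ is obtained from $(f(y_n))_y$ by a Coxeter transformation $\Phi$ of $\Delta$. There is $p$ such that $\Phi$ fixes the image of $\Phi^p-1$, see \cite{DR}. So $f(x_{n+p})-f(x_n)$ is eventually constant, as required.

In the remaining cases we label the modules as $Y(i,j)$, with $\tau^{-1}Y(i,j)=Y(i+1,j+1)$, so that \eqref{mesh} becomes
\[0\to Y(i,j)\to Y(i,j+1)\oplus Y(i+1,j)\to Y(i+1,j+1)\to0.\]
Where $f$ is additive, the number $u(i)=f(Y(i+1,j))-f(Y(i,j))$ is independent of $j$, and $v(j)=f(Y(i,j+1))-f(Y(i,j))$ is independent of $i$. Also $f(\tau^{-1}Y(i,j))-f(Y(i,j))=u(i)+v(j)$. So it suffices to show that $u$ and $v$ are eventually periodic, with a period independent of $f$.

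\emph{$\Delta$ is a cycle of length $r$.} Unrolling the cycle gives a labelling with $Y(i+a,j-c)=Y(i,j)$, where $a+c=r$. It is defined, and $f$ is additive, when $ci+aj$ is large. If $a$ or $c$ were zero, there would be a sectional cycle in $\mC$, which is impossible by \cite{BS}. So $u$ and $v$ are defined on all of $\Z$, and $u(i+a)=u(i)$, $v(j-c)=v(j)$.

\emph{$\Delta=A_\infty^\infty$.} The labelling is defined, and $f$ is additive, when $\max(i,j)$ is large. For large arguments, and up to a shift, $v$ and $u$ are the sequences $v_f$ of the two arms $j-i\gg0$ and $i-j\gg0$. Apply Proposition \ref{periodic}.

\emph{$\Delta=D_\infty$.} Here $j\geq i$, the modules $Y(i,i+1)$ lie in the branch orbit, and $Y(i,i)=y_i\oplus y'_i$ stands for the sum of the modules in the two end orbits. Proposition \ref{periodic} applies to $v$. For large $i$, the almost split sequences starting at $y_i$ and $y'_i$ give
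\[f(y_i)+f(y_{i+1})=f(Y(i,i+1))=f(y'_i)+f(y'_{i+1}).\]
Hence $u(i)=v(i)$, and $f(y_i)-f(y'_i)$ is eventually $2$-periodic. This settles all orbits, including $y$ and $y'$.
\end{proof}

Our hypotheses on $A$ are self-dual. So the duals of Propositions \ref{periodic}, \ref{graph} and \ref{orbit} hold as well, with left infinite orbits in place of right infinite ones.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mC$ be regular. It is infinite, so if it contains a periodic module then it is a stable tube by \cite{HPR}. Otherwise all its orbits are right and left infinite, none is special, and the right orbit graph $\Delta$ is connected.

Suppose that $\Delta$ is Euclidean. The dimension is additive on all almost split sequences, so the proof of Proposition \ref{orbit} shows that $|x_{n+1}|-|x_n|$ is periodic on the whole of $\Z$. This is impossible, since $|x_n|\to\infty$ both as $n\to+\infty$ and as $n\to-\infty$. So $\Delta$ is one of the trees $A_\infty^\infty$ and $D_\infty$, and $\mC\cong\Z\Delta$.
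\end{proof}

\section{Ziegler closures of components}

We now combine the previous sections into a description of an arbitrary component.

\begin{proposition}\label{pieces}
Every Auslander--Reiten component $\mC$ is the disjoint union of a finite set, finitely many sequences $(Y_n)_{n\geq0}$ and finitely many arms. This decomposition and an integer $p\geq1$ can be chosen so that the following hold for every $f\in\mD$.
\begin{enumerate}
\item On each sequence, $f(Y_{n+1})-f(Y_n)$ is eventually $p$-periodic.
\item On each arm, $u_f$ and $v_f$ are eventually $p$-periodic at both $+\infty$ and $-\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The periodic modules in $\mC$ form finitely many connected components of the stable Auslander--Reiten quiver, since each of these contains a special orbit or is all of $\mC$. By \cite{HPR}, each is finite or a stable tube. A stable tube of rank $r$ is the union of $r$ rays. Far from the mouth, all its meshes are almost split sequences on which $f$ is additive. So the differences of $f$ along a ray are eventually $r$-periodic.

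Next remove the arms given by the infinite components of the right orbit graph. Only finitely many right infinite orbits remain, by Proposition \ref{graph}. Every other non-periodic orbit contains an injective module, so there are finitely many of those too. Each of these remaining orbits is finite or splits into one or two sequences, and (1) holds for them by Proposition \ref{orbit} and its dual.

On an arm, $v_f$ is eventually periodic at $+\infty$ by Proposition \ref{periodic}, and $u_f$ is eventually periodic at $-\infty$ by its dual. The sum
\[u_f(n)+v_f(n)=f(Z(n+1,n+1))-f(Z(n,n))\]
is eventually periodic in both directions by Proposition \ref{orbit} and its dual. This gives (2). Finally let $p$ be a common multiple of the finitely many periods, none of which depends on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take the decomposition of Proposition \ref{pieces}. Let $\mC_N$ consist of the finite set, the modules $Y_n$ with $n\leq pN$, and the modules $Z(i,j)$ with $-pN\leq i\leq j\leq pN$. For $f\in\mD$ put
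\[H_f(N)=\sum_{M\in\mC_N}f(M).\]
For large $N$, each sequence contributes a polynomial in $N$ of degree at most $2$.

On an arm, $f$ fails to be additive on only finitely many of the defining almost split sequences. A failure at the sequence starting at $Z(i_0,j_0)$ is removed by subtracting a multiple of the characteristic function of $\{(i,j):i\leq i_0,\ j>j_0\}$. After these corrections $f(Z(i,j))$ has the form $\alpha(i)+\beta(j)$, where the differences of $\alpha$ and $\beta$ agree with $u_f$ and $v_f$ outside a finite set. So, for large $N$, each arm contributes a polynomial of degree at most $3$.

Thus $H_f$ is eventually an integer valued polynomial of degree at most $3$. The degree is at most $2$ if there are no arms, which is the case when $\mC$ has only finitely many non-periodic orbits.

To an interval $[\psi,\varphi]$ in the pp-lattice of $\mC$ attach the polynomial $H_f$, where $f(M)=\dim\varphi(M)/\psi(M)$. It is additive when an interval is subdivided. It is non-negative for large $N$, and it is zero only for trivial intervals. We show by induction on $d\geq0$ that an interval whose polynomial has degree at most $d$ becomes trivial after $d+1$ collapses.

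On such intervals, $d!$ times the coefficient of $N^d$ is an additive function with values in the non-negative integers. A subinterval on which it vanishes is trivial if $d=0$. If $d>0$, it has degree at most $d-1$, so it is trivial after $d$ collapses. Hence the given interval has finite length after $d$ collapses, and the next collapse makes it trivial. Applying this to the interval $[x=0,x=x]$ proves the theorem.
\end{proof}

By \cite[Sections 5.3 and 7.3]{PSL} we obtain the following consequence.

\begin{cor}
Let $A$ be a tame algebra satisfying $(*)$ and let $\mC$ be an Auslander--Reiten component. The Ziegler closure of $\mC$ has Cantor--Bendixson rank at most $3$. The definable subcategory generated by $\mC$ contains no non-zero superdecomposable pure-injective module.
\end{cor}

Tameness cannot be dropped from Theorem \ref{A}. The following example is close to known results on wild hereditary algebras \cite{Ba}, and we include the short proof for completeness.

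\begin{example}\label{wild}
The Ziegler closure of the preprojective component of the quiver with two vertices and three parallel arrows has undefined m-dimension.
\end{example}
\begin{proof}
The component consists of modules $P_0,P_1,\ldots$ with almost split sequences $0\to P_n\to P_{n+1}^3\to P_{n+2}\to0$. Put $\rho=(3+\sqrt5)/2$. For each pp-pair the limit
\[c(\varphi/\psi)=\lim_m\rho^{-m}\dim\varphi(P_m)/\psi(P_m)\]
exists, and it is positive for $x=x/x=0$. Also $[P_n,P_m]\leq2\rho^{m-n}$ for $m\geq n$.

Suppose that $c(\varphi/\psi)>0$, and let $(C,a)$ be a free realisation of $\varphi$. If $n$ is large, then every map $C\to P_m$ with $m>n$ factors through the right almost split map $P_{m-1}^3\to P_m$. So, for $m\geq n$, the space $\varphi(P_m)$ is spanned by the images of $\varphi(P_n)$ under homomorphisms $P_n\to P_m$. Hence the pp-type of some element of a basis of $\varphi(P_n)$ has a generator $\theta\leq\varphi$ with
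\[0<c((\theta+\psi)/\psi)\leq2\rho^{-n}.\]
For large $n$ this splits $[\psi,\varphi]$ into two intervals on which $c$ is positive. Repeating the argument produces a densely ordered chain.
\end{proof}

We finish with two problems which our methods leave open.

\begin{question}
Does Corollary \ref{bounded} hold for all tame algebras? If so, Theorems \ref{A} and \ref{B} hold without $(*)$, with the proofs given here.
\end{question}

\begin{question}
Can the Ziegler closure of an Auslander--Reiten component of a tame algebra contain infinitely many generic modules?
\end{question}

\end{document}
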